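\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Convergence for Fast Mining Blockchains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the infinite system of ODEs that governs block heights in the fast
mining blockchain model of Bowden, Gazi, de Gier and Taylor (2026). We give a
short, self-contained proof of their main theorem: in a comoving frame the
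solutions converge uniformly to a smooth, strictly decreasing travelling wave,
and the inter-hitting times converge to an explicit constant. The proof needs
neither subsequences nor asymptotic expansions. One integration of the equation
shows that the inter-hitting times converge. A second integration, applied to a
small power of the wave in the spirit of Benguria and Depassier (1996), gives
the sharp upper bound on their limit.
\end{abstract}

\section{Introduction}

In a fast mining blockchain, blocks are discovered about as quickly as they can
be communicated, so that different miners usually hold chains of different
heights. In the model of Bowden, Gazi, de Gier and Taylor \cite{BGGT}, two
mechanisms raise these heights.
\begin{enumerate}
\item At rate $\lambda>0$, each miner adds one block to its own chain.
\item At rate $\omega>0$, each miner sends its chain to another miner, chosen
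uniformly at random, who adopts it if it is longer than the one already held.
\end{enumerate}
As the number $N$ of miners tends to infinity, the proportion $\varphi_n(t)$ of
miners with height at most $n$ at time $t$ is described by
\begin{equation}\label{eq:BC}
\left\{
\begin{aligned}
\dot\varphi_n&=-\lambda(\varphi_n-\varphi_{n-1})-\omega\varphi_n(1-\varphi_n),
   \quad &&n\ge0,\\
\varphi_n(0)&=1, &&n\ge0,
\end{aligned}
\right.
\end{equation}
where $\varphi_{-1}\equiv0$. We take this system as our starting point.

The main theorem of that paper, \cite[Theorem 12]{BGGT}, says that suitable time
translates $u_n$ of $\varphi_n$ converge uniformly to a travelling wave $u$, and
that the time $\tau_n$ which the front takes to advance by one block converges
to an explicit constant. It is restated in full as Theorem~\ref{thm:main} below.
The logarithmic corrections to the speed, derived formally in
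\cite[Sections 5 and 6]{BGGT}, are separate results which we do not treat.

We keep three ingredients of the original proof: the comparison of
$\varphi_{n-1}$ with shifts of $\varphi_n$, a logistic tail bound, and an
exponential barrier. The simplification comes from the following observations.
\begin{enumerate}
\item \textit{The comparison is determined by the initial condition alone.} An
integrating factor carries a sign pattern from $n-1$ to $n$. This orders both
the $\varphi_n$ and the $u_n$, and removes the large-time asymptotics and the
counting of zeros in \cite[Lemmas 10(iv) and 15]{BGGT}.
\item \textit{The time $\tau_n$ is an area.} Integrating the equation expresses
$\tau_n$ through integrals of the profiles, so that it converges as soon as they
converge in $L^1$. We need neither the two comparison problems of
\cite[Lemma 14]{BGGT} nor the Arzel\`a--Ascoli and Bolzano--Weierstrass
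arguments used there.
\item \textit{The same area computation bounds the limit of $\tau_n$.} It is
enough to apply it to $(1-u)^\eps$ and let $\eps\to0$. In \cite{BGGT} the upper
bound is inferred from the oscillating modes of a linearised equation, which
requires that $1-u$ be asymptotic to such a mode. That fact is not proved there,
and our argument does not need it.
\end{enumerate}
We use only calculus, dominated convergence, and existence and comparison for
scalar ODEs. All references are given for credit and context.

\subsection{Outline of paper}
Section~\ref{sec:height} proves the single crossing property of \eqref{eq:BC}
and deduces the basic properties of its solution. Section~\ref{sec:conv}
introduces the comoving frame, states Theorem~\ref{thm:main} and proves it.

\section{Height dynamics in the \texorpdfstring{$N\to\infty$}{large N} limit}
\label{sec:height}

\subsection{Limiting differential equations}
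The equations \eqref{eq:BC} can be solved one at a time. Suppose that
$\varphi_{n-1}:[0,\infty)\to[0,1]$ is continuous. The right-hand side of the
$n$th equation is a polynomial in $\varphi_n$, nonnegative at $\varphi_n=0$ and
nonpositive at $\varphi_n=1$. Its unique solution therefore stays in $[0,1]$ and
exists for all $t\ge0$. Also $\varphi_0>0$, because
$\dot\varphi_0\ge-(\lambda+\omega)\varphi_0$.

\subsection{Comparison of successive heights}

\begin{lm}[Single crossing]\label{lm:cross}
Fix $s\ge0$ and put $d_n(t):=\varphi_n(t+s)-\varphi_{n-1}(t)$. For every $n\ge0$
there is $c_n\in[0,\infty]$ such that
\[
d_n<0 \text{ on } (0,c_n), \qquad d_n>0 \text{ on } (c_n,\infty).
\]
If $s=0$, then $c_n=0$.
\end{lm}

\begin{proof}
Since $d_0(t)=\varphi_0(t+s)>0$, we have $c_0=0$. For $n\ge1$, subtracting the
equations for $\varphi_n(t+s)$ and $\varphi_{n-1}(t)$ gives
\[
\dot d_n+a_nd_n=\lambda d_{n-1},\qquad
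a_n(t):=\lambda+\omega\bigl(1-\varphi_n(t+s)-\varphi_{n-1}(t)\bigr).
\]
Thus $y(t):=d_n(t)\exp\bigl(\int_0^ta_n\bigr)$ has the sign of $d_n$, and
$\dot y$ has the sign of $d_{n-1}$. The function $y$ starts at
$\varphi_n(s)-1\le0$ and, by induction, it strictly decreases until time
$c_{n-1}$ and strictly increases afterwards. The claim follows with
$c_n:=\inf\{t>0:y(t)>0\}$, where $\inf\emptyset=\infty$. If $s=0$, then $y(0)=0$
and $c_{n-1}=0$, so $c_n=0$.
\end{proof}

\begin{cor}[Properties of $\varphi_n$]\label{cor:phi}
For $n\ge0$ and $t>0$ we have $0\le\varphi_{n-1}(t)<\varphi_n(t)<1$ and
\begin{equation}\label{eq:logit}
\frac{d}{dt}\log\frac{\varphi_n(t)}{1-\varphi_n(t)}\le-\omega .
\end{equation}
In particular, $\varphi_n$ decreases strictly from $1$ to $0$.
\end{cor}

\begin{proof}
The case $s=0$ of Lemma~\ref{lm:cross} gives
$\varphi_{n-1}<\varphi_n<\varphi_{n+1}\le1$ on $(0,\infty)$. Hence
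$\dot\varphi_n\le-\omega\varphi_n(1-\varphi_n)$ by \eqref{eq:BC}, which is
\eqref{eq:logit}.
\end{proof}

\begin{remark}
The use of a single crossing to prove convergence in shape goes back to
Kolmogorov, Petrovsky and Piskunov \cite{KPP}. See also Bramson \cite{Bramson},
and \cite{AHR} for a recent account in terms of steepness. Up to a translation,
$d_n$ is the function $h_{n,s}$ from the proof of \cite[Lemma 15]{BGGT}, where
its linear equation also appears. Because we allow $c_n=\infty$, we never have
to show that a crossing occurs.
\end{remark}

\section{Convergence to limiting profile}\label{sec:conv}

We now follow each profile from the moment at which it passes a given level.

\begin{defn}[Comoving frame]
Let $p\in(0,1)$. By Corollary~\ref{cor:phi} there is a unique \textit{hitting
time} $t_n>0$ with $\varphi_n(t_n)=p$, and the \textit{inter-hitting times}
$\tau_n:=t_n-t_{n-1}$, $n\ge1$, are positive. For $n\ge0$ set
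\[
u_n(t):=\begin{cases}\varphi_n(t+t_n),& t\ge-t_n,\\ 1,& t<-t_n.\end{cases}
\]
Each $u_n$ is continuous and nonincreasing, and $u_n(0)=p$.
\end{defn}

\begin{thm}[Bowden, Gazi, de Gier and Taylor]\label{thm:main}
Let $\lambda,\omega>0$ and $p\in(0,1)$. There are $u\in\Cf^\infty(\R)$ and
$\tau>0$ for which
\begin{align}
&\lim_{n\to\infty}\sup_{t\in\R}|u_n(t)-u(t)|=0,\label{eq:T1}\\
&\lim_{n\to\infty}\tau_n=\tau.\label{eq:T2}
\end{align}
The limit is a travelling wave,
\begin{equation}\label{eq:T3}
\left\{
\begin{aligned}
&\dot u(t)=-\lambda\bigl(u(t)-u(t+\tau)\bigr)-\omega u(t)\bigl(1-u(t)\bigr),
  \quad t\in\R,\\
&u(-\infty)=1,\qquad u(+\infty)=0,\qquad u(0)=p,
\end{aligned}
\right.
\end{equation}
with
\begin{equation}\label{eq:T4}
0<u(t)<1\quad\text{and}\quad\dot u(t)<0,\qquad t\in\R .
\end{equation}
The constant $\tau$ is the same for every $p$, namely
\begin{equation}\label{eq:T5}
\tau=\tau^*:=\max_{\alpha\ge\omega}\frac1\alpha
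\log\Bigl(\frac{\alpha-\omega}{\lambda}+1\Bigr).
\end{equation}
\end{thm}

\begin{remark}
For particles with independent jumps and synchronisation, Baryshnikov and Stolyar
\cite{BS} obtained the average speed of the mean-field limit, here $1/\tau^*$,
from the speed of a branching random walk. Jonckheere and Shneer \cite{JS}
construct travelling waves for such models through a distributional equation.
For branching random walks, much finer results on the position of the front are
available by considerably longer arguments; see A\"id\'ekon \cite{Aidekon}.
\end{remark}

\subsection{Outline of proof of Theorem~\ref{thm:main}}
There are three preliminary results.
\begin{enumerate}
\item Lemma~\ref{lm:un} rewrites Section~\ref{sec:height} in the comoving frame.
The sequence $(u_n)$ is pointwise monotone and has uniform exponential tails.
\item Lemma~\ref{lm:lower} shows that $\liminf t_n/n\ge\tau^*$.
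\item Lemma~\ref{lm:upper} shows that every monotone wave has $\tau\le\tau^*$.
\end{enumerate}
The first gives $\|u_n-u\|_{L^1}\to0$, from which \eqref{eq:T1}--\eqref{eq:T3}
follow. The other two identify $\tau$.

We shall twice compute the area between a graph and its translate. If $f$ is
continuous and nondecreasing, $f(-\infty)=0$ and $s\ge0$, then
\begin{equation}\label{eq:area}
\int_{-\infty}^T\bigl(f(t+s)-f(t)\bigr)\,dt=\int_T^{T+s}f(t)\,dt,
\qquad T\in\R .
\end{equation}
Indeed, the integral over $[S,T]$ equals $\int_T^{T+s}f-\int_S^{S+s}f$, and the
last term vanishes as $S\to-\infty$.

It is also convenient to change variable in \eqref{eq:T5}, writing
\begin{equation}\label{eq:taustar}
\tau^*=\max_{r\ge1}\frac{\log r}{\alpha(r)},\qquad
\alpha(r):=\lambda(r-1)+\omega .
\end{equation}
This ratio is continuous, is positive for $r>1$, and tends to $0$ as
$r\to\infty$. So the maximum is attained and $\tau^*>0$.

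\subsection{Preliminary estimates}

\begin{lm}[Properties of $u_n$]\label{lm:un}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For $n\ge1$, we have $u_n\le u_{n-1}$ on $(-\infty,0]$ and
$u_n\ge u_{n-1}$ on $[0,\infty)$.
\item[\textup{(ii)}] For $n\ge0$ and $t\in\R$, we have
$|u_n(t)-\mathbf 1_{t<0}|\le C\e^{-\omega|t|}$, where $C:=1/(p(1-p))$.
\item[\textup{(iii)}] For $n\ge1$, we have $u_n\in\Cf^1(\R)$ and
\begin{equation}\label{eq:un}
\dot u_n(t)=-\lambda\bigl(u_n(t)-u_{n-1}(t+\tau_n)\bigr)
-\omega u_n(t)\bigl(1-u_n(t)\bigr),\qquad t\in\R .
\end{equation}
In particular $|\dot u_n|\le L:=\lambda+\omega$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Fix $n$ and take $s=\tau_n$ in Lemma~\ref{lm:cross}. For $t>-t_{n-1}$ we
have $u_n(t)-u_{n-1}(t)=d_n(t+t_{n-1})$. This vanishes at $t=0$, which forces
$c_n=t_{n-1}$ and gives the claim for these $t$. For $t\le-t_{n-1}$ we have
$u_n(t)\le1=u_{n-1}(t)$.

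(ii) Integrating \eqref{eq:logit} between $t_n$ and $t_n+t$ gives
\[
\frac{u_n(t)}{1-u_n(t)}\le\frac{p}{1-p}\,\e^{-\omega t}\quad(t\ge0),\qquad
\frac{1-u_n(t)}{u_n(t)}\le\frac{1-p}{p}\,\e^{\omega t}\quad(-t_n<t<0).
\]
The denominators on the left are at most $1$. For $t\le-t_n$ the bound is
trivial.

(iii) On $[-t_n,\infty)$, equation \eqref{eq:un} is \eqref{eq:BC}. On
$(-\infty,-t_n]$ we have $u_n(t)=u_{n-1}(t+\tau_n)=1$, so both sides vanish. In
particular the two one-sided derivatives at $-t_n$ agree.
\end{proof}

The next lemma uses the exponential barrier of \cite[Section 4.3]{BGGT}.

\begin{lm}[Lower bound]\label{lm:lower}
We have $\liminf_{n\to\infty}t_n/n\ge\tau^*$. In particular, $t_n\to\infty$.
\end{lm}

\begin{proof}
Fix $r\ge1$ and put $z_n(t):=r^{-n}\e^{\alpha(r)t}-(1-\varphi_n(t))$ for
$n\ge-1$ and $t\ge0$. Then $z_{-1}\ge0$, and for $n\ge0$ equation \eqref{eq:BC}
gives
\[
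\dot z_n+(\lambda-\omega)z_n=\lambda z_{n-1}+\omega(1-\varphi_n)^2,
\qquad z_n(0)>0 .
\]
By induction, $\e^{(\lambda-\omega)t}z_n(t)$ is nondecreasing and $z_n\ge0$. At
$t=t_n$ this reads $\alpha(r)t_n\ge n\log r+\log(1-p)$. Now choose $r$ to be a
maximiser in \eqref{eq:taustar}.
\end{proof}

\begin{lm}[Upper bound]\label{lm:upper}
If $\tau\ge0$ and $u:\R\to(0,1)$ is a nonincreasing $\Cf^1$ solution of
\eqref{eq:T3}, then $\tau\le\tau^*$.
\end{lm}

\begin{proof}
Fix $\eps\in(0,1)$ and put $\kappa:=\tau^*+\eps/\lambda$. Bernoulli's inequality
gives $x^\eps\le1+\eps x$ for $x\ge1$. Together with \eqref{eq:taustar}, this
shows that
\begin{equation}\label{eq:power}
\frac{r^\eps-1}{\eps}=\int_1^r x^{\eps-1}\,dx
\le\log r+\eps(r-1)\le\kappa\,\alpha(r),\qquad r\ge1 .
\end{equation}
Let $g:=1-u$ and $r(t):=g(t+\tau)/g(t)\ge1$, and fix $T\in\R$. For $t\le T$ we
have $u(T)\le u(t)<1$, so \eqref{eq:T3} gives
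\begin{equation}\label{eq:logder}
\frac{\dot g(t)}{g(t)}=\lambda\bigl(r(t)-1\bigr)+\omega u(t)
\ge u(T)\,\alpha(r(t)).
\end{equation}
The function $f:=g^\eps$ is positive and nondecreasing, with $f(-\infty)=0$ and
$\dot f=\eps f\dot g/g$. By \eqref{eq:power} and \eqref{eq:logder},
\[
f(t+\tau)-f(t)=f(t)\bigl(r(t)^\eps-1\bigr)
\le\kappa\,\eps f(t)\,\alpha(r(t))
\le\frac{\kappa}{u(T)}\,\dot f(t),\qquad t\le T .
\]
Integrating over $(-\infty,T]$ and using \eqref{eq:area}, we obtain
\[
\tau f(T)\le\int_T^{T+\tau}f(t)\,dt\le\frac{\kappa}{u(T)}\,f(T).
\]
Hence $\tau u(T)\le\tau^*+\eps/\lambda$. Let $T\to-\infty$ and $\eps\to0$.
\end{proof}

\begin{remark}
A wave with time lag $\tau$ has speed $1/\tau$, so Lemma~\ref{lm:upper} is an
instance of the familiar fact that no monotone wave is slower than the linear
speed. For lattice and nonlocal equations, the link between a wave and its
characteristic equation is commonly made by analysing the tail, through the
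limit of the logarithmic derivative \cite{ChenGuo} or the singularities of a
Laplace transform \cite{FKT}. The proof above is closer to the method of
Benguria and Depassier \cite{BD1,BD2} for reaction--diffusion equations. They
bound the speed by integrating the phase-plane equation against a trial
function, and in \cite{BD2} they recover the linear speed from a limit of power
trial functions. Our equation has no phase plane, and \eqref{eq:area} takes the
place of their integration by parts.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Below, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the norms of $L^1(\R)$ and
$L^\infty(\R)$.

\subsubsection{Proof of (\ref{eq:T1})}
By Lemma~\ref{lm:un}(i), the bounded sequence $(u_n(t))_{n\ge0}$ is monotone for
each $t$, so it has a limit $u(t)$. The function $u$ is nonincreasing and
$L$-Lipschitz, has $u(0)=p$, and inherits the bound of Lemma~\ref{lm:un}(ii). In
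particular $u(-\infty)=1$, $u(+\infty)=0$ and
$|u_n(t)-u(t)|\le2C\e^{-\omega|t|}$. By dominated convergence,
\begin{equation}\label{eq:L1}
\|u_n-u\|_1\longrightarrow0 .
\end{equation}
For $n\ge1$ the function $|u_n-u|$ is $2L$-Lipschitz. If it takes the value $m$,
then a triangle of height $m$ and base $m/L$ lies under its graph. Therefore
$\|u_n-u\|_\infty^2\le2L\|u_n-u\|_1\to0$.

\subsubsection{Proof of (\ref{eq:T2})}
Taking $f=1-u_{n-1}$ and letting $T\to\infty$ in \eqref{eq:area} gives
$\int_\R\bigl(u_{n-1}(t)-u_{n-1}(t+\tau_n)\bigr)\,dt=\tau_n$. Since
$\int_\R\dot u_n=-1$, integrating \eqref{eq:un} over $\R$ yields
\[
\lambda\tau_n=1-\omega\int_\R u_n(1-u_n)\,dt-\lambda\int_\R(u_n-u_{n-1})\,dt .
\]
Both integrals are finite by Lemma~\ref{lm:un}(ii). By \eqref{eq:L1}, and
because $x(1-x)$ is $1$-Lipschitz on $[0,1]$, the first tends to
$\int_\R u(1-u)\,dt$ and the second tends to $0$. Hence
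\[
\tau_n\longrightarrow\tau:=\frac1\lambda\Bigl(1-\omega\int_\R u(1-u)\,dt\Bigr),
\]
and $\tau\ge0$ because every $\tau_n$ is positive.

\subsubsection{Proof of (\ref{eq:T3}) and smoothness}
For all $t\in\R$,
\[
|u_{n-1}(t+\tau_n)-u(t+\tau)|\le\|u_{n-1}-u\|_\infty+L|\tau_n-\tau| .
\]
So, by \eqref{eq:un}, the derivatives $\dot u_n$ converge uniformly to the
right-hand side of the equation in \eqref{eq:T3}. It follows that $u$ is $\Cf^1$
and solves that equation. The boundary values were found above. The equation
shows that $u\in\Cf^k(\R)$ implies $u\in\Cf^{k+1}(\R)$, so $u\in\Cf^\infty(\R)$.

\subsubsection{Proof of (\ref{eq:T4})}
For $t\ge0$, Lemma~\ref{lm:un}(i) gives $0<u_0(t)\le u(t)\le p$. For $t<0$, use
Lemma~\ref{lm:lower} to choose $n$ with $t_n>-t$. Then $p\le u(t)\le u_n(t)<1$.
Since $u$ is nonincreasing and $\tau\ge0$, equation \eqref{eq:T3} now gives
$\dot u\le-\omega u(1-u)<0$.

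\subsubsection{Proof of (\ref{eq:T5})}
By \eqref{eq:T2}, $t_n/n=(t_0+\tau_1+\dots+\tau_n)/n\to\tau$, so
Lemma~\ref{lm:lower} gives $\tau\ge\tau^*$. Lemma~\ref{lm:upper} applies by
\eqref{eq:T3} and \eqref{eq:T4}, and gives $\tau\le\tau^*$. Thus $\tau=\tau^*$,
which is positive and does not involve $p$. \qed

\end{document}
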